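\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\diam}{diam}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title[Filling areas of random loops in higher rank]{Filling areas of random loops in higher rank\\ symmetric spaces and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gromov's problem of the average area needed to fill a loop, in two higher rank settings. In every Riemannian symmetric space of noncompact type and of rank at least two, we prove that a Brownian loop of duration $T$, sampled at integer times, has filling area of order $T\log T$, even if surfaces of arbitrary genus are allowed. The same holds for closed walks in the Bruhat--Tits building of $\mathrm{PGL}_d$, $d\ge3$. In products of regular trees, we obtain a law of large numbers with an explicit constant. For instance, the averaged Dehn function of the standard presentation of $F_2\times F_2$ is asymptotic to $\frac1{2\pi}T\log T$.
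\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dehn function of a finitely presented group measures the area needed to fill the worst loop of a given length. Gromov \cite[5.A$'_6$]{Gro1993} raised the problem of estimating its averaged version $\delta^{\mathrm{avg}}(T)$, the mean area of a loop of length $T$ chosen at random. The same problem arises on a Riemannian manifold, where the natural random loop is the Brownian bridge. For free abelian groups, Kukina and Roman'kov \cite{KuRo2003} showed that the average is subquadratic, and Bogopolski and Ventura \cite{BoVe2008} obtained the bound $T(\log T)^2$. Up to minor variations in the choice of the random walk, the following estimates are due to Young \cite{You2008} and to Schapira and Young \cite{ScYo2011}.

\begin{theorem}
The averaged Dehn function of $\mathbb Z^2$ satisfies, for large $T$,
\[
T\log\log T\,\lesssim\,\delta^{\mathrm{avg}}(T)\,\lesssim\,T\log T .
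\]
\end{theorem}

Young's upper bound holds for all nilpotent groups with quadratic Dehn function. He also found the exact order for certain nilpotent groups with larger Dehn function, such as the three-dimensional Heisenberg group. In hyperbolic groups and in rank one symmetric spaces, every loop has at most linear area. Symmetric spaces and Euclidean buildings of higher rank have a quadratic isoperimetric function, as $\mathbb Z^2$ does, but they are nonamenable. A long random walk therefore closes up with exponentially small probability, and a random loop looks very different from a free walk. We are not aware of any earlier determination of the average filling area in these spaces. It is the object of this paper.

Let $\X=G/K$ be a symmetric space of noncompact type with origin $o$ and heat kernel $h_t$. For an integer $T\ge2$, let $(x_t)_{t\in\mathbb Z/T\mathbb Z}$ be the Brownian bridge observed at integer times. Thus $x_0=o$, and $(x_1,\dots,x_{T-1})$ has density
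\begin{equation}\label{loop}
h_T(o,o)^{-1}\prod_{t=1}^{T}h_1(x_{t-1},x_t).
\end{equation}
Let $\gamma_T$ be the geodesic polygon with these vertices. We write $\Area$ for the least area of a spanning disc, and $\Fill\le\Area$ for the homological filling area; see Section~\ref{S2 fill}. In a building, $\gamma_T$ stands for a uniformly distributed closed edge path of length $T$ based at $o$, and areas are counted in $2$-cells. Our first result gives the order of both quantities.

\begin{theorem}\label{main1}
Let $\X$ be a symmetric space of noncompact type and of rank at least two, or the Bruhat--Tits building of $\mathrm{PGL}_d(\mathbb F)$, where $d\ge3$ and $\mathbb F$ is a nonarchimedean local field. There are constants $c,C>0$ such that
\begin{equation}\label{order}
\PP\big[\,c\,T\log T\le\Fill(\gamma_T)\le\Area(\gamma_T)\le C\,T\log T\,\big]\longrightarrow1
\qquad\text{as } T\to\infty .
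\end{equation}
Moreover, $\E[\Fill(\gamma_T)]\asymp\E[\Area(\gamma_T)]\asymp T\log T$ for large $T$.
\end{theorem}

\begin{remark}
In rank one, the linear isoperimetric inequality gives $\E[\Area(\gamma_T)]\lesssim T$. Hence the logarithm characterizes higher rank. Our lower bound uses the rank only through the inequality $\nu>4$, where $\nu$ is the dimension at infinity of $\X$. One has $\nu=3$ in rank one and $\nu\ge6$ otherwise.
\end{remark}

\begin{remark}
For a planar random walk closed by a segment, the homological filling area has mean of order $T\log\log T$ \cite{ScYo2011}. In this homological sense, random loops in a symmetric space of rank two are thus harder to fill than random curves in its flats.
\end{remark}

\begin{remark}
The lattices of Cartwright and Steger \cite{CaSt1998} act simply transitively on the vertices of the building of $\mathrm{PGL}_d(\mathbb F_q((t)))$, so that closed edge paths are trivial words in their standard generators. For $d\ge3$, Theorem~\ref{main1} shows that the corresponding averaged Dehn function has order $T\log T$.
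\end{remark}

Our second result gives exact asymptotics in products of trees. Let $\Y=\T_1\times\dots\times\T_\ell$, where $\ell\ge2$ and $\T_i$ is the regular tree of degree $q_i+1\ge3$. Set
\begin{equation}\label{kappa}
\theta_i=\frac{\sqrt{q_i}}{\sqrt{q_1}+\dots+\sqrt{q_\ell}}
\qquad\text{and}\qquad
\kappa=\frac1\pi\sum_{i<j}\sqrt{\theta_i\theta_j}.
\end{equation}

\begin{theorem}\label{main2}
Let $\gamma_T$ be a uniformly distributed closed edge path of even length $T$ in $\Y$. Then, as $T\to\infty$,
\[
\frac{\Area(\gamma_T)}{T\log T}\longrightarrow\kappa
\qquad\text{and}\qquad
\frac{\Fill(\gamma_T)}{T\log T}\longrightarrow\kappa
\qquad\text{in } L^1 .
\]
\end{theorem}

\begin{remark}
Suppose that a group acts freely on the complex $\Y$ and transitively on its vertices. Then its square presentation satisfies $\delta^{\mathrm{avg}}(T)\sim\kappa\,T\log T$. This covers direct products of nonabelian free groups, with $\kappa=1/(2\pi)$ for $F_2\times F_2$, as well as irreducible lattices of the kind studied in \cite{BuMo2000}.
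\end{remark}

\begin{remark}
Two questions are not answered here. We do not prove that $\Area(\gamma_T)/(T\log T)$ converges in the setting of Theorem~\ref{main1}. Also, our walks are isotropic, and we do not treat arbitrary generating sets of lattices.
\end{remark}

Both proofs compare short arcs of the loop with a walk whose Iwasawa projection has no drift. In continuous time this walk is the distinguished Brownian motion, whose relation with long bridges was developed by Anker, Bougerol and Jeulin \cite{ABJ2002}. See also \cite{BoJe1999,ChMi2017} for bridges in rank one. The lower bound in Theorem~\ref{main1} rests on a familiar principle from the theory of isoperimetric gaps (see \cite{Wen2008}): a loop which is thick at scale $r$ needs area of order $r^2$, and this is detected by a form $f\,dg$. We produce about $T/r^2$ such forms at each dyadic scale $r$ in a wide range, in such a way that their differentials have bounded overlap, even across scales.

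Section~\ref{S2} contains the background and the comparison inequality. Theorem~\ref{main1} is proved in Section~\ref{S3}, first for symmetric spaces and then for buildings. Theorem~\ref{main2} is proved in Section~\ref{S4}.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the space and on fixed exponents, and $A\asymp B$ if this holds in both directions.

\section{Preliminaries}\label{S2}

We begin with the definitions of filling areas and with the facts from spherical analysis that we need, for which \cite{Hel2000} is a general reference. We then introduce the ground state walk and compare it with the loop.

\subsection{Filling areas}\label{S2 fill}
Let $\gamma$ be a closed Lipschitz curve in a symmetric space $\X$. Then $\Area(\gamma)$ is the infimum of the areas of Lipschitz discs spanning $\gamma$, and
\[
\Fill(\gamma)=\sup\Big\{\int_\gamma\alpha\ :\ \alpha\text{ is a smooth compactly supported $1$-form with }|d\alpha|\le1\Big\}.
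\]
Here $|d\alpha|$ is the largest value of $d\alpha$ on an orthonormal pair. By Stokes' formula, $\Fill(\gamma)$ is at most the area of any $2$-chain with boundary $\gamma$. In particular, $\Fill(\gamma)\le\Area(\gamma)$.

For a closed edge path $\gamma$ in a simply connected cell complex, $\Area(\gamma)$ is the least number of $2$-cells in a van Kampen diagram, and $\Fill(\gamma)$ is the infimum of the $\ell^1$ norms of finite real $2$-chains with boundary $\gamma$. Again $\Fill(\gamma)\le\Area(\gamma)$.

In all our spaces, a loop of length $L$ has area $\mathrm O(L^2)$, by nonpositive curvature \cite{BrHa1999}. Consider the closed polygon $P$ with vertices $y_0,\dots,y_m$, whose sides are geodesics or shortest edge paths. As in \cite{You2008}, we fill it by deleting every other vertex and repeating. Each deletion costs one triangle, so that
\begin{equation}\label{dyadic}
\Area(P)\,\lesssim\sum_{j\ge0,\ 2^j<m}\ \ \sum_{k\ge0,\ k2^j<m}d\big(y_{k2^j},\,y_{\min\{(k+1)2^j,\,m\}}\big)^2 .
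\end{equation}

\subsection{Symmetric spaces and their heat kernels}
Let $G$ be a connected noncompact semisimple Lie group with finite center, and let $G=N(\exp\mathfrak a)K$ be an Iwasawa decomposition. We denote by $\ell=\dim\mathfrak a$ the rank of $\X=G/K$, by $\Sigma_r^+$ the set of positive indivisible roots, and by $\rho$ half the sum of the positive roots with multiplicities. The dimension at infinity is
\[
\nu=\ell+2|\Sigma_r^+|\ge3\ell .
\]
The group $S=N\exp\mathfrak a$ acts transitively on $\X$. The Iwasawa projection $A:\X\to\mathfrak a$ is smooth and satisfies
\begin{equation}\label{lip}
A(gx)=A(go)+A(x)\quad(g\in S)
\qquad\text{and}\qquad
|A(x)-A(y)|\le d(x,y).
\end{equation}
For $\lambda\in\mathfrak a$, the spherical function
\begin{equation}\label{sph}
\varphi_\lambda(x)=\int_K e^{\langle i\lambda+\rho,\,A(kx)\rangle}\,dk
\end{equation}
satisfies $|\varphi_\lambda|\le\varphi_0$.

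We take $h_t$ to be the kernel of $e^{t\Delta}$ and set $p_t=e^{|\rho|^2t}h_t$. Replacing $h$ by $p$ does not change \eqref{loop}. We have
\[
\int_\X p_t(o,x)\,\varphi_\lambda(x)\,dx=e^{-t|\lambda|^2},
\qquad
p_t(o,x)=C_0\int_{\mathfrak a}e^{-t|\lambda|^2}\varphi_\lambda(x)\,|\mathbf c(\lambda)|^{-2}\,d\lambda .
\]
The density $|\mathbf c(\lambda)|^{-2}$ is the product of $\prod_{\alpha\in\Sigma_r^+}\langle\alpha,\lambda\rangle^2$ and of a positive continuous function of at most polynomial growth. Hence the decreasing function $\omega(t)=p_t(o,o)$ satisfies
\begin{equation}\label{omega}
p_t(o,x)\le\omega(t)\,\varphi_0(x)
\qquad\text{and}\qquad
p_t(o,o)\sim\omega(t)\sim C_1\,t^{-\nu/2}\quad\text{as }t\to\infty,
\end{equation}
with $C_1>0$.

The estimates of \cite{AnJi1999,AnOs2003} imply that, for some $n_0\ge0$, all $t\ge1$ and all $H$ in the closed positive chamber,
\begin{align*}
p_t(o,e^Ho)&\lesssim t^{-\nu/2}\,(1+|H|/t)^{n_0}\,e^{-|H|^2/4t}\,\varphi_0(e^Ho),\\
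\varphi_0(e^Ho)&\lesssim(1+|H|)^{|\Sigma_r^+|}\,e^{-\langle\rho,H\rangle}.
\end{align*}
The volume density in Cartan coordinates is $\delta(H)\lesssim e^{2\langle\rho,H\rangle}$. Therefore
\begin{equation}\label{radial}
p_t(o,e^Ho)\,\varphi_0(e^Ho)\,\delta(H)\lesssim t^{-\nu/2}\,(1+|H|)^{\nu-\ell}\,e^{-|H|^2/8t}.
\end{equation}
This computation is used in \cite[Section 4.1]{APZ2023} to locate the mass of the distinguished heat kernel.

\subsection{The ground state walk}
Let $\Q$ be the law of the Markov chain $(x_t)_{t\ge0}$ which starts at $o$ and has transition density
\begin{equation}\label{Q}
p_1(x,y)\,e^{\langle\rho,\,A(y)-A(x)\rangle}.
\end{equation}
We also write $\Q[\,\cdot\,]$ for expectation under this law. Averaging over $K$ gives
\[
\int_\X p_1(o,y)\,e^{\langle i\lambda+\rho,\,A(y)\rangle}\,dy=e^{-|\lambda|^2}.
\]
Since \eqref{Q} is $S$-invariant, it is indeed a Markov kernel, and we may write $x_t=g_1\cdots g_t\,o$ with independent and identically distributed $g_t\in S$. Moreover, $A(x_t)$ is a centered Gaussian random walk; compare \cite[Remark 4.1]{APZ2023}.

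A function $F(x_0,\dots,x_m)$ will be called \emph{invariant} if it is invariant under the diagonal action of $G$. For such an $F\ge0$, another average over $K$ gives
\begin{equation}\label{QF}
\Q[F]=\int_{\X^m}F(o,x_1,\dots,x_m)\,\varphi_0(x_m)\prod_{t=1}^mp_1(x_{t-1},x_t)\,dx_t .
\end{equation}

\begin{lemma}\label{moments}
Let $D_m=\diam\{x_0,\dots,x_m\}$. For $m\ge1$, $a\ge1$ and $r\ge1$,
\[
\Q[D_m^a]\lesssim m^{a/2}
\qquad\text{and}\qquad
\Q[d(x_0,x_m)\le r]\lesssim(r/\sqrt m)^{\nu}.
\]
\end{lemma}

\begin{proof}
By \eqref{QF}, the Cartan projection of $x_m$ has a density bounded by \eqref{radial} with $t=m$. This gives the second estimate, and also $\Q[d(x_0,x_m)^a]\lesssim m^{a/2}$. For the first estimate, we may assume that $a>2$. Binary expansion of the time gives
\[
D_m\le2\sum_{2^j\le m}\ \max_{(k+1)2^j\le m}d(x_{k2^j},x_{(k+1)2^j}).
\]
The $j$-th term has $L^a$ norm $\lesssim(m/2^j)^{1/a}\,2^{j/2}$, and the sum of these bounds is $\mathrm O(\sqrt m)$.
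\end{proof}

\subsection{Comparison of the loop with the ground state walk}\label{S2 comp}
We write $\PP$ and $\E$ for the law \eqref{loop} and its expectation. An \emph{arc} of length $m$ consists of $m$ consecutive steps of the loop. Arcs are \emph{disjoint} if they have no step in common. We denote by $F(I)$ the value of $F$ on the vertices of the arc $I$.

\begin{proposition}\label{dom}
Let $I_1,\dots,I_n$ be disjoint arcs of total length $m<T$, and let $F_1,\dots,F_n$ be nonnegative invariant functions. Then
\[
\E\Big[\prod_{j=1}^nF_j(I_j)\Big]\le\frac{\omega(T-m)}{p_T(o,o)}\,\prod_{j=1}^n\Q[F_j].
\]
The first factor on the right is bounded if $m\le3T/4$, and tends to $1$ if $m=\mathrm o(T)$.
\end{proposition}

\begin{proof}
Since $G$ is unimodular, the integral of an invariant function of $T$ points, one of which is fixed at $o$, does not depend on which point is fixed. We may thus rotate the time, and assume that $I_1$ starts at $0$ and that the arcs are listed in order.

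Let $f_j(x,y)$ be the integral of $F_j\prod p_1$ over the interior vertices of a path from $x$ to $y$ of the same length as $I_j$. It is a $G$-invariant kernel, and $\int f_j(o,x)\varphi_0(x)\,dx=\Q[F_j]$ by \eqref{QF}. If $t_1,\dots,t_n$ are the lengths of the gaps between the arcs, then
\[
p_T(o,o)\,\E\Big[\prod_jF_j(I_j)\Big]=(f_1*p_{t_1}*\dots*f_n*p_{t_n})(o,o),
\]
where $*$ is composition of kernels and $p_0$ is the identity. Invariant kernels commute, because $(G,K)$ is a Gelfand pair; for nonnegative kernels this holds without integrability assumptions, by monotone convergence. The right-hand side is therefore
\[
\int_\X(f_1*\dots*f_n)(o,x)\,p_{T-m}(x,o)\,dx
\le\omega(T-m)\int_\X(f_1*\dots*f_n)(o,x)\,\varphi_0(x)\,dx .
\]
Integration against a spherical function is multiplicative, which proves the inequality. The last assertion follows from \eqref{omega}.
\end{proof}

Taking indicator functions, we see that the joint law of $F_1(I_1),\dots,F_n(I_n)$ is dominated, with the same factor, by the product of their laws under $\Q$. Indeed, an inequality between finite measures extends from rectangles to all Borel sets. This yields a law of large numbers.

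\begin{corollary}\label{lln}
Let $I_1,\dots,I_n$ be disjoint arcs, each of length at most $m\le T/4$. Let $F_j\ge0$ be invariant, with $\sigma_j^2=\Q[F_j^2]<\infty$. Then
\[
\E\Big[\Big(\sum_j\big(F_j(I_j)-\Q[F_j]\big)\Big)^2\Big]\lesssim\sum_j\sigma_j^2+\varepsilon\Big(\sum_j\sigma_j\Big)^2,
\]
where $\varepsilon=\big(\omega(T-2m)/p_T(o,o)-1\big)^{1/2}$ tends to $0$ if $m=\mathrm o(T)$.
\end{corollary}

\begin{proof}
The diagonal terms are $\mathrm O(\sigma_j^2)$ by Proposition~\ref{dom}. For $j\ne k$, the law of the pair $(F_j(I_j),F_k(I_k))$ has a density $R\le1+\varepsilon^2$ with respect to the product law. As $R$ has mean $1$, we have $\|R-1\|_2^2=\|R\|_2^2-1\le\varepsilon^2$. The product of the two centered variables has mean zero under the product law. By the Cauchy--Schwarz inequality, the corresponding term is at most $\varepsilon\sigma_j\sigma_k$.
\end{proof}

\begin{remark}\label{general}
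These two proofs use only that $(G,K)$ is a Gelfand pair, that the $p_t$ are the powers of a symmetric invariant kernel, and that \eqref{omega} and \eqref{QF} hold with a decreasing $\omega$ and a positive spherical function $\varphi_0$. The equivalence $p_T(o,o)\sim\omega(T)$ is needed only along the lengths $T$ under consideration.
\end{remark}

\section{Filling of random loops in symmetric spaces}\label{S3}

This section is devoted to Theorem~\ref{main1}. We assume that $\ell\ge2$, so that $\nu\ge6$. The upper bound comes from \eqref{dyadic}. For the lower bound, we show that, at each scale, the loop often crosses a slab at a place to which it does not come back, and we attach a test form to each such passage. Buildings are treated in the last subsection.

\subsection{The upper bound}

\begin{proposition}\label{upper}
There is a constant $C$ such that $\E\big[(\Area(\gamma_T)-C\,T\log T)_+\big]=\mathrm o(T\log T)$.
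\end{proposition}

\begin{proof}
Let $V_j$ be the inner sum in \eqref{dyadic} for the polygon $\gamma_T$. By Proposition~\ref{dom} and Lemma~\ref{moments}, we have $\E[d(x_t,x_{t+m})^2]\lesssim m$ for $m\le T/2$. The same bound holds for $T/2<m\le T$, by passing to the complementary arc. Hence $\E[V_j]\lesssim T$, and the scales $2^j>T/\log T$ contribute $\mathrm O(T\log\log T)$ in mean.

For the other scales, we apply Corollary~\ref{lln} to the squared distances. Here $\sum\sigma_k\lesssim T$ and $\sum\sigma_k^2\lesssim2^jT$. Uniformly in $j$, the variable $V_j$ thus differs from a constant of size $\mathrm O(T)$ by $\mathrm o(T)$ in $L^2$. It remains to sum over $j$.
\end{proof}

\subsection{Isolated passages}
A \emph{scale} is a pair $r=2^j$, $s=r^2$, with $j\ge0$. We first estimate the probability of a late return.

\begin{lemma}\label{return}
Let $R\ge1$, let $M\ge1$ be an integer, and assume that $s\le T/4$. For every $t$,
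\[
\PP\big[\,d(x_t,x_i)\le Rr\text{ for some $i$ at cyclic distance at least $Ms$ from $t$}\,\big]\lesssim R^\nu M^{1-\nu/2}.
\]
The same estimate holds under $\Q$, with the condition $|i-t|\ge Ms$.
\end{lemma}

\begin{proof}
Write $i=t\pm u$ with $u\le T/2$ and $ks\le u<(k+1)s$, so that $k\ge M$. If $d(x_t,x_i)\le Rr$, then $d(x_t,x_{t\pm ks})\le Rr+D$, where $D$ is the diameter of the set of vertices between the times $t\pm ks$ and $t\pm(k+1)s$. This distance and $D$ are invariant functions of two disjoint arcs, of total length at most $3T/4$. By Proposition~\ref{dom} and Lemma~\ref{moments}, the last event has probability
\[
\lesssim\Q\Big[\Big(\frac{Rr+D_s}{\sqrt{ks}}\Big)^{\nu}\Big]\lesssim R^\nu k^{-\nu/2}.
\]
We conclude by summing over $k\ge M$. Under $\Q$, we extend the sequence of increments to negative times. The two variables are then independent, and the same computation applies.
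\end{proof}

Fix a unit vector $H_0\in\mathfrak a$. Given parameters $R$ and $M$, we say that the time $t$ is a \emph{passage} at scale $r$ if
\begin{equation}\label{pass1}
\diam\{x_t,\dots,x_{t+s}\}\le Rr
\end{equation}
and if, for some $g\in G$, the function $b(x)=r^{-1}\langle H_0,A(gx)-A(gx_t)\rangle$ satisfies
\begin{equation}\label{pass2}
\begin{cases}
b(x_i)\le1&\text{for } t-Ms\le i\le t,\\
b(x_i)\ge8&\text{for } t+s\le i\le t+(M+1)s.
\end{cases}
\end{equation}
This condition is invariant. It is also closed, since \eqref{lip} allows us to take $g\in K$. A passage is \emph{isolated} if, in addition,
\begin{equation}\label{pass3}
d(x_t,x_i)>(2R+4)\,r\qquad\text{for all } i\notin[t-Ms,\,t+(M+1)s].
\end{equation}
Let $N_r$ be the number of multiples of $s$ in $[0,T)$ which are isolated passages at scale $r$.

\begin{proposition}\label{many}
One can choose $R$, $M$ and $c_1>0$ so that
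\[
\E\big[(c_1T-r^2N_r)_+\big]=\mathrm o(T),
\]
uniformly over the scales with $\log T\le r\le T^{1/4}$.
\end{proposition}

\begin{proof}
We first work under $\Q$ and take $g=e$. Then $b(x_i)$ is a Gaussian random walk with variance $2/s$ per step. The event $b(x_{t+s})\ge9$ has a positive probability which does not depend on $s$. By Lemma~\ref{moments}, we can fix $R$ so large that its intersection with \eqref{pass1} still has probability bounded below.

By the reflection principle for Brownian motion, the walk $b$, read backwards from time $t$, stays below $1$ for $Ms$ steps with probability $\gtrsim M^{-1/2}$. Likewise, after time $t+s$ it stays above $b(x_{t+s})-1$ for $Ms$ steps with probability $\gtrsim M^{-1/2}$. These three events involve disjoint sets of increments. Hence
\[
\Q[\,t\text{ is a passage}\,]\ge c_0/M,
\]
where $c_0>0$ is independent of $M$ and $s$.

Let $L=\lfloor\log T\rfloor$. Denote by $E_t$ the event that $t$ is a passage and that \eqref{pass3} holds for those $i$ which lie in $J_t=[t-Ls,\,t+(L+1)s]$. By Lemma~\ref{return},
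\[
\Q[E_t]\ge c_0M^{-1}-C\,(2R+4)^\nu M^{1-\nu/2}.
\]
Since $\nu>4$, we can fix $M$ so that the right-hand side is a positive number $c_1$.

We now return to the loop. There are $(1+\mathrm o(1))\,T/s$ multiples $t$ of $s$ such that $J_t\subset[0,T]$. Sort them according to the residue of $t/s$ modulo $2L+1$. In each class, the arcs $J_t$ are disjoint, their length is $\mathrm o(T)$ and their number tends to infinity, all uniformly in $r$. Apply Corollary~\ref{lln} in each class to the indicator functions of the events $E_t$. It follows that the total number of events $E_t$ which occur is $\Q[E_t]\,T/s$, up to an error $\mathrm o(T/s)$ in $L^1$.

If $E_t$ occurs and $t$ is not isolated, then \eqref{pass3} fails for some $i\notin J_t$. By Lemma~\ref{return}, this has probability $\mathrm O(L^{1-\nu/2})=\mathrm o(1)$. Discarding these times therefore costs $\mathrm o(T/s)$ in mean.
\end{proof}

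\subsection{The lower bound}
The next statement is deterministic. The parameters $R$ and $M$ are now fixed.

\begin{proposition}\label{forms}
If all sides of $\gamma_T$ have length at most $\log T$, and if $T$ is large enough, then
\[
\Fill(\gamma_T)\gtrsim\sum_{\log T\le r\le T^{1/4}}r^2N_r .
\]
\end{proposition}

\begin{proof}
Choose smooth functions $\chi,\psi:\mathbb R\to[0,1]$ with $|\chi'|,|\psi'|\le2$, such that
\[
\chi=1\text{ on }(-\infty,R+1],\quad\chi=0\text{ on }[R+2,\infty),\quad
\psi=0\text{ on }(-\infty,4],\quad\psi=1\text{ on }[5,\infty).
\]
To an isolated passage $t$ at scale $r$, with $b$ as in \eqref{pass2}, we attach the smooth compactly supported form
\[
\alpha_{t,r}=r^2\,\chi\big(d(x_t,\cdot)/r\big)\,d(\psi\circ b).
\]
By \eqref{lip}, the function $b$ is $r^{-1}$-Lipschitz. Hence $|d\alpha_{t,r}|\le4$, and $d\alpha_{t,r}$ vanishes outside
\[
Z_{t,r}=\big\{y\ :\ (R+1)r\le d(x_t,y)\le(R+2)r,\ \ 4\le b(y)\le5\big\}.
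\]

Let us integrate $\alpha_{t,r}$ along $\gamma_T$, whose sides have length at most $r$. On the sides between the times $t-Ms$ and $t$ we have $b\le2$, and on those between $t+s$ and $t+(M+1)s$ we have $b\ge7$. These sides contribute nothing. By \eqref{pass3}, the sides outside $[t-Ms,t+(M+1)s]$ do not meet the support of $\alpha_{t,r}$. Finally, the sides between $t$ and $t+s$ lie in the ball of radius $Rr$ about $x_t$, by \eqref{pass1} and convexity of balls, and the cutoff equals $1$ there. Thus
\begin{equation}\label{integral}
\int_{\gamma_T}\alpha_{t,r}=r^2\big(\psi(b(x_{t+s}))-\psi(b(x_t))\big)=r^2 .
\end{equation}

Next we bound the overlap of the sets $Z_{t,r}$. Let $y\in Z_{t,r}$. The vertices in \eqref{pass1} are at distance at least $r$ from $y$, those in \eqref{pass2} at distance at least $3r$, and those in \eqref{pass3} at distance at least $(R+2)r$. Therefore
\[
r\le\min_i d(y,x_i)\le(R+2)\,r .
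\]
For a given $y$, this leaves at most $1+\log_2(R+2)$ possible scales. If moreover $y\in Z_{t',r}$ at the same scale, then $d(x_t,x_{t'})\le(2R+4)r$, so that $t'\in[t-Ms,t+(M+1)s]$ by \eqref{pass3}. This leaves $\mathrm O(M)$ possible values of $t'$.

Consequently, the sum $\alpha$ of all the forms $\alpha_{t,r}$ satisfies $|d\alpha|\lesssim1$ everywhere. By \eqref{integral}, its integral along $\gamma_T$ is $\sum_rr^2N_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} for symmetric spaces]
By Proposition~\ref{dom} and \eqref{radial}, the probability that some side of $\gamma_T$ is longer than $\log T$ is $\mathrm O\big(Te^{-(\log T)^2/16}\big)$, which tends to $0$. The number of scales between $\log T$ and $T^{1/4}$ is of order $\log T$. Summing Proposition~\ref{many} over these scales and using Markov's inequality, we obtain $\sum_rr^2N_r\gtrsim T\log T$ with probability tending to one. Proposition~\ref{forms} now gives the lower bound in \eqref{order}, and hence the lower bound in mean. Both upper bounds follow from Proposition~\ref{upper}.
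\end{proof}

\subsection{The case of Bruhat--Tits buildings}
Let now $G=\mathrm{PGL}_d(\mathbb F)$ with $d\ge3$, let $K$ be the stabilizer of a vertex $o$, and let $S$ be the upper triangular subgroup. Then $(G,K)$ is a Gelfand pair and $G/K$ is the set of vertices. The building is a CAT(0) space. Its retraction $A$ onto the standard apartment $\mathfrak a$, from the chamber at infinity fixed by $S$, satisfies \eqref{lip}. Let $p_1$ be the adjacency kernel divided by its norm on $\ell^2$. With $p$ in place of $h$, the law \eqref{loop} is uniform on closed edge paths. Set $\nu=d^2-1\ge8$.

We use the following known facts \cite{Mac1971,CaWo2004}.
\begin{itemize}
\item The tempered spherical functions are given by \eqref{sph}, where $\lambda$ ranges over a compact torus and $\rho$ is suitably normalized. The transform $\widehat p(\lambda)=\sum_xp_1(o,x)\varphi_\lambda(x)$ is real and Weyl group invariant, with $|\widehat p|\le\widehat p(0)=1$. For the Plancherel measure $\mu$, one has $p_t(o,x)=\int\widehat p(\lambda)^t\,\overline{\varphi_\lambda(x)}\,d\mu(\lambda)$.
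\item One has $|Kx|\,\varphi_0(x)^2\lesssim(1+d(o,x))^{d(d-1)}$.
\item The local limit theorem $p_t(o,o)\sim C_1t^{-\nu/2}$ holds, with $C_1>0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main1} for buildings]
The function $\omega(t)=\int|\widehat p|^t\,d\mu$ is decreasing and equals $p_t(o,o)$ for even $t$. This gives \eqref{omega}. We define $\Q$ by \eqref{Q}. Then \eqref{QF} holds, and Section~\ref{S2 comp} applies by Remark~\ref{general}. The increments of $A(x_t)$ are bounded and have characteristic function $\widehat p$. By Weyl group invariance, they are centered and their covariance is a positive multiple of the identity.

Let us check Lemma~\ref{moments}. We can write $x_m=n_1a_1\cdots n_ma_m\,o$, where the unipotent matrices $n_t$ and the diagonal matrices $a_t$ range over fixed finite sets. Put $B=1+\max_{t\le m}|A(x_t)|$, and move the diagonal factors to the right. Each $n_t$ is replaced by a unipotent upper triangular matrix whose entries have absolute value at most $e^{CB}$. By the ultrametric inequality, the entries of their product and of its inverse are at most $e^{(d-1)CB}$. The same applies to $x_t$ for $t\le m$. Hence $D_m\lesssim B$, and the moment bound follows from Doob's inequality. Next, a ball of radius $r\ge1$ about $o$ contains $\mathrm O(r^{d-1})$ orbits of $K$. Therefore
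\[
\Q[d(x_0,x_m)\le r]\le\omega(m)\sum_{d(o,x)\le r}\varphi_0(x)^2\lesssim m^{-\nu/2}\,r^{\nu}.
\]

Proposition~\ref{upper} and Lemma~\ref{return} follow as before. In Proposition~\ref{many}, the three Gaussian estimates remain valid for each fixed $M$ and all large $s$, with constants independent of $M$, by Donsker's theorem. This suffices, since $s\ge(\log T)^2$.

In Proposition~\ref{forms}, the two functions defining $\alpha_{t,r}$ are now only Lipschitz. Stokes' formula for Lipschitz functions gives $|\int_{\partial\sigma}\alpha_{t,r}|\le4\,\mathrm{area}(\sigma\cap Z_{t,r})$ for every triangle $\sigma$. By the overlap bound, integration of $\alpha$ along edges defines a $1$-cochain with bounded coboundary. Its value on $\gamma_T$ is $\sum_rr^2N_r$. Thus Proposition~\ref{forms} holds too, and the proof ends in the same way.
\end{proof}

\section{Filling of random loops in products of trees}\label{S4}

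We turn to Theorem~\ref{main2}. Let $G=\prod_i\mathrm{Aut}(\T_i)$ and let $K$ be the stabilizer of $o$; they form a Gelfand pair. We use the graph distance on $\Y$, and we write $x^{(i)}$ for the $i$-th coordinate of a vertex $x$. A step has \emph{color} $i$ if it changes this coordinate.

Fix an end $\xi_i$ of each tree, and let $a_i$ be the height function which increases by $1$ at each step towards $\xi_i$. A step of color $i$ is an \emph{ascent} or a \emph{descent} according to its effect on $a_i$. A vertex of $\Y$ is \emph{below} an edge $e$ of $\T_i$ if $e$ separates its $i$-th coordinate from $\xi_i$.

Let $p_1$ be the adjacency kernel divided by $2\sum_i\sqrt{q_i}$. We recall the following from \cite{FTNe1991}. With $a_i(o)=0$, the tempered spherical functions are the $K$-averages of $\prod_jq_j^{a_j/2}e^{\sqrt{-1}\,\lambda_ja_j}$, where $\lambda\in[0,\pi]^\ell$. The transform of $p_1$ is $\widehat p(\lambda)=\sum_j\theta_j\cos\lambda_j$. The Plancherel measure $\mu$ has density $\prod_j\sin^2\lambda_j$, up to a positive smooth factor. By Laplace's method, \eqref{omega} holds with $\omega(t)=\int|\widehat p|^t\,d\mu$ and $\nu=3\ell$, provided that $p_t(o,o)$ is considered for even $t$ only.

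The ground state walk $\Q$ has transition probabilities $p_1(x,y)\prod_iq_i^{(a_i(y)-a_i(x))/2}$. It chooses the color $i$ with probability $\theta_i$. Then it either ascends, or descends along a uniformly chosen edge, each with probability $\frac12$. Formula \eqref{QF} holds, so that Section~\ref{S2 comp} applies.

We first bound areas by two combinatorial quantities. We then show that both have the same asymptotic mean under $\Q$, and we finally transfer this information to the loop.

\subsection{Chords and winding numbers}
Let $\gamma$ be a closed edge path. Pair each descent with the next step, in cyclic order, which crosses the same edge of the same tree. Such a pair is called a \emph{chord}. It delimits an excursion below that edge, during which the chord is said to be \emph{open}. Two chords \emph{cross} if their steps alternate in cyclic order. Excursions in the same tree are nested or disjoint, so chords of the same color never cross. The following bound is the usual dual curve construction of a diagram in a square complex.

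\begin{lemma}\label{chords}
$\Area(\gamma)$ is at most the number of pairs of crossing chords.
\end{lemma}

\begin{proof}
Number the steps linearly, and choose a chord with steps $u<v$ for which $v-u$ is minimal. The steps in between belong to distinct chords which cross it. In particular, they have other colors. We move the step $u$ past each of them, at the cost of one square each, and then cancel it against the step $v$. The other chords keep their relative positions, and the number of crossings has decreased by the number of squares used. We conclude by induction on the length.
\end{proof}

For the lower bound, we use winding numbers, as is done in the plane in \cite{ScYo2011}. Let $e$ and $f$ be edges of two different trees. Consider the steps of $\gamma$ across $f$ which take place below $e$, and let $w_\gamma(e,f)$ be the number of descents minus the number of ascents among them. This is the value on $\gamma$ of a $1$-cochain whose coboundary is $\pm1$ on the squares projecting onto $e\times f$, and $0$ on the other squares. Hence $|w_\gamma(e,f)|$ is symmetric in $e,f$ and independent of the chosen ends. Moreover,
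\begin{equation}\label{wind}
\Fill(\gamma)\ge\sum_eW_\gamma(e),
\qquad\text{where}\qquad
W_\gamma(e)=\sum_{j>i}\ \sum_{f\subset\T_j}|w_\gamma(e,f)|\quad\text{for }e\subset\T_i .
\end{equation}
The number $w_\gamma(e,f)$ is additive in the cycle $\gamma$. It vanishes if $\gamma$ does not cross $e$.

\subsection{Asymptotics for the ground state walk}
Let $I=(x_0,\dots,x_m)$ be an edge path of diameter $D$. Join $x_0$ to $x_m$ by following the geodesics of $\T_1,\dots,\T_\ell$ in this order. Let $\gamma_I$ be the closed path formed by $I$ and the reverse of this path, which we call the \emph{closing path}. Every edge of a tree which is crossed by the closing path is crossed by any path between $x_0$ and $x_m$. Set
\[
\Psi(I)=\Area(\gamma_I)
\qquad\text{and}\qquad
\Phi(I)=\sum_e\min\{2\ell D,\,W_{\gamma_I}(e)\}.
\]
Both functions are invariant, and $\Phi\le\Psi$ by \eqref{wind}.

\begin{proposition}\label{free}
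As $m\to\infty$, we have $\Q[\Phi]\sim\Q[\Psi]\sim\kappa\,m\log m$ and $\Q[\Psi^2]\lesssim(m\log m)^2$.
\end{proposition}

Before proving this, we collect some properties of $\Q$. Let $S$ be the stabilizer of $(\xi_1,\dots,\xi_\ell)$ in $G$. The \emph{shape} of a path is its $S$-orbit.

\begin{lemma}\label{trees}
The following hold under $\Q$.
\begin{enumerate}
\item[(i)] Portions of the walk without common steps have independent shapes. The law of such a shape depends only on its length and is invariant under time reversal.
\item[(ii)] $\Q[D_m^a]\lesssim m^{a/2}$ for $a\ge1$, and $\Q[D_m>C\sqrt{m\log m}\,]\le m^{-2}$ for some $C$ and all $m\ge2$.
\item[(iii)] $\Q[x_m^{(i)}=x_0^{(i)}]\lesssim(1+m)^{-3/2}$.
\item[(iv)] Let $\varepsilon_L$ be the maximum over $i$ of the probability that $x_t^{(i)}$ is a descendant of $x_0^{(i)}$ for some $t\ge L-1$. Then $\varepsilon_L\to0$ as $L\to\infty$.
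\end{enumerate}
\end{lemma}

\begin{proof}
(i) Independence and stationarity follow from the Markov property, since $S$ is transitive on vertices and preserves the transition probabilities. Consider a shape with total height increments $h_i$, and put $\beta=\prod_iq_i^{h_i}$. The stabilizers in $S$ of the last and of the first vertex of a path of this shape have Haar measures in the ratio $\beta$. So the paths of this shape which end at $o$ are $\beta$ times as numerous as those which start at $o$. On the other hand, reversing a path divides the product of its transition probabilities by $\beta$. The shape and its reverse thus have the same probability.

(ii) A path between two vertices of a tree visits the highest point of the geodesic between them. Hence $D_m\le2\sum_i\big(\max_{t\le m}a_i(x_t)-\min_{t\le m}a_i(x_t)\big)$. Each $a_i(x_t)$ is a lazy simple random walk, and both bounds follow from Hoeffding's maximal inequality.

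(iii) Given that $n$ steps have color $i$, this probability is $(2\sqrt{q_i})^{-n}$ times the number of closed paths of length $n$ at a vertex of $\T_i$. By the Plancherel formula, it is $\mathrm O((1+n)^{-3/2})$. We then average over the binomial law of $n$.

(iv) The height $a_i(x_t)$ is almost surely unbounded above. The event in question therefore forces a visit to $x_0^{(i)}$ at some time $t\ge L-1$. By (iii), $\varepsilon_L\lesssim L^{-1/2}$.
\end{proof}

The step $t$ is the one from $x_{t-1}$ to $x_t$. We call a pair of steps $u<v$ \emph{linked} if $u$ is a descent across an edge $f$, if $v$ is an ascent across an edge $e$ of another tree, and if $x_t$ is below both $e$ and $f$ for $u\le t<v$.

\begin{lemma}\label{linked}
We have $\Q[(u,v)\text{ is linked}]\sim\kappa/(v-u)$ as $v-u\to\infty$. Fix $L$. Given that $(u,v)$ is linked, the probability that $f$ is crossed during the $L$ steps after $v$, or that $e$ is crossed during the $L$ steps before $u$, tends to $0$ as $v-u\to\infty$.
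\end{lemma}

\begin{proof}
A simple random walk stays nonpositive for $n$ steps with probability
\[
\tau(n)=2^{-n}\binom n{\lfloor n/2\rfloor}\sim\sqrt{\frac2{\pi n}} .
\]
Suppose that $v$ has color $i$ and $u$ has color $j\ne i$. Let $n_i$ and $n_j$ be the numbers of steps of these colors strictly between $u$ and $v$. Given all colors, the two height processes are independent simple random walks. The pair is linked if $u$ is a descent, $v$ is an ascent, $a_j$ read forwards from time $u$ does not exceed its initial value, and neither does $a_i$ read backwards from time $v-1$. This has probability
\[
\frac{\theta_i\theta_j}4\,\Q[\tau(n_i)\tau(n_j)]\sim\frac{\sqrt{\theta_i\theta_j}}{2\pi(v-u)},
\]
because $n_i/(v-u)$ and $n_j/(v-u)$ concentrate exponentially at $\theta_i$ and $\theta_j$. Summing over ordered pairs of colors gives the constant \eqref{kappa}.

The event in the second assertion requires one of these two walks to end within $L$ of its starting point. By the reflection principle, a simple random walk of $n$ steps does so while staying nonpositive with probability $\mathrm O(L^2n^{-3/2})=\mathrm o(\tau(n))$.
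\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
The second moment bound follows from \eqref{dyadic}, Lemma~\ref{trees}(ii) and Minkowski's inequality. Let $\Lambda$ be the number of linked pairs in $I$. By Lemma~\ref{linked},
\begin{equation}\label{Lambda}
\Q[\Lambda]\sim\kappa\sum_{n=1}^{m-1}\frac{m-n}n\sim\kappa\,m\log m .
\end{equation}

\emph{Step 1: upper bound for $\Psi$.} At any time, the open chords of $\gamma_I$ of a given color correspond to distinct edges of one ray, all of them crossed by $I$. So at most $\ell D$ chords are open. It follows that each chord crosses at most $2\ell D$ others, and that each step belongs to at most $\ell D$ linked pairs.

Call a chord \emph{inner} if its whole excursion, including its two steps, lies in $I$. Any other chord has a step on the closing path, which has length at most $D$, or is open at time $0$. There are thus $\mathrm O(D)$ chords which are not inner. Two crossing inner chords have the form $(u',v)$ and $(u,v')$ with $u'<u<v<v'$. The pair $(u,v)$ is then linked, and it determines both chords. By Lemma~\ref{chords}, $\Psi\le\Lambda+\mathrm O(D^2)$. Hence
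\[
\Q[\Psi]\le(\kappa+\mathrm o(1))\,m\log m .
\]

\emph{Step 2: good pairs give distinct squares.} Fix $L\ge2$. An inner chord $(u,v')$ is \emph{clean} if $L\le u$ and $v'+L\le m$, and if $x_t$ is not below its edge for $t\le u-L$, nor for $t\ge v'+L$. A linked pair $(u,v)$ is \emph{good} if the chord $(u',v)$ on $e$ and the chord $(u,v')$ on $f$ are both inner and clean, and if $u-u'>L$ and $v'-v>L$.

Let $(u,v)$ be good. Neither $x_0$ nor $x_m$ is below $f$, so the closing path does not cross $f$. The steps across $f$ therefore lie in $(u-L,u]$ or in $[v',v'+L]$. Those of the first group take place below $e$, since $u'<u-L$ and $u<v$, and they comprise one more descent than ascents. Those of the second group do not take place below $e$, since $v'>v+L$. Hence $|w_{\gamma_I}(e,f)|=1$.

Both chords of a good pair last more than $L$ steps. If an edge carries a clean chord, all its other chords last at most $L$ steps. Thus the two edges of a good pair determine its two chords, and hence the pair itself. For the same reason, a given edge occurs in at most $2\ell D$ good pairs, since its long chord crosses at most $2\ell D$ others. Assigning each good pair to its edge of smaller color, we conclude that $\Phi$ is at least the number of good pairs.

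\emph{Step 3: most linked pairs are good.} We first discard the linked pairs which involve a chord that is not inner, or a chord with a step within $L$ of an end of $I$. By Step 1, there are $\mathrm O(D^2+LD)$ of them, which is $\mathrm O(Lm)$ in mean.

Now fix $u<v$ and condition on the event that they are linked. By Lemma~\ref{linked}, the probability that $u-u'\le L$ or $v'-v\le L$ tends to $0$ as $v-u\to\infty$. It remains to consider the four conditions of cleanness, one at each end of each chord.

The event that $(u,v)$ is linked and that $v'$ takes a given value depends only on the shape of the steps $u,\dots,v'$. If $x_t$ is below $f$ for some $t\ge v'+L$, then its coordinate in the tree of $f$ is a descendant of that of $x_{v'}$. The latter event depends only on the shape of the walk after time $v'$. By Lemma~\ref{trees}(i) and (iv), and after summing over the values of $v'$, this failure has conditional probability at most $\varepsilon_L$. The same argument applies after the step $v$. By time reversal, it also applies before the steps $u$ and $u'$.

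Together with \eqref{Lambda} and Step 2, this gives
\[
\Q[\Phi]\ge\big(1-4\varepsilon_L-\mathrm o(1)\big)\,\kappa\,m\log m
\qquad\text{as } m\to\infty .
\]
We let $L\to\infty$, and conclude by Step 1 and the inequality $\Phi\le\Psi$.
\end{proof}

\subsection{Asymptotics for the loop}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $m=\lfloor T/\log T\rfloor$ and $n=\lfloor T/m\rfloor$. We cut $\gamma_T$ into arcs $I_1,\dots,I_n$ of length $m$ and a shorter remaining arc. Since $n\to\infty$, $m=\mathrm o(T)$ and $nm\log m\sim T\log T$, Corollary~\ref{lln} and Proposition~\ref{free} give
\begin{equation}\label{sums}
\frac1{T\log T}\sum_{k=1}^n\Psi(I_k)\longrightarrow\kappa
\qquad\text{and}\qquad
\frac1{T\log T}\sum_{k=1}^n\Phi(I_k)\longrightarrow\kappa
\qquad\text{in } L^2 .
\end{equation}

For the upper bound, we fill each closed path $\gamma_{I_k}$, then the closed-up remaining arc, and finally the polygon formed by the closing paths. As in Proposition~\ref{upper}, we have $\E[d(x_t,x_{t+u})^2]\lesssim u$. By \eqref{dyadic}, the last two fillings have mean areas $\mathrm O(m\log m)$ and $\mathrm O(T\log n)$ respectively. Hence
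\begin{equation}\label{up}
\Area(\gamma_T)\le\sum_{k=1}^n\Psi(I_k)+\mathcal R,
\qquad\text{with}\qquad
\E[\mathcal R]\lesssim T\log\log T .
\end{equation}

For the lower bound, consider an edge $e$ of one of the trees which is crossed by $I_k$. Call it \emph{shared} if it is also crossed by a step of $\gamma_T$ outside $I_k$. Let $Y_k$ be the number of shared edges, and let $D(I_k)$ be the diameter of $I_k$.

If $e$ is not shared, then it is not crossed by the closing path of $I_k$ either. So the cycle $\gamma_T-\gamma_{I_k}$ does not cross $e$, and $W_{\gamma_T}(e)=W_{\gamma_{I_k}}(e)$. Such an edge is crossed by only one arc. Moreover, edges which are not crossed by $I_k$ do not contribute to $\Phi(I_k)$. Thus \eqref{wind} gives
\begin{equation}\label{low}
\Fill(\gamma_T)\ge\sum_{k=1}^n\big(\Phi(I_k)-2\ell\,D(I_k)\,Y_k\big).
\end{equation}

The lower endpoint of a shared edge of $\T_i$ is equal to $x_t^{(i)}$ for a time $t$ of $I_k$, and to $x_{t'}^{(i)}$ for a time $t'$ outside the interior of $I_k$. By Proposition~\ref{dom} and Lemma~\ref{trees}(iii), the event $x_t^{(i)}=x_{t'}^{(i)}$ has probability $\mathrm O((1+u)^{-3/2})$, where $u\le T/2$ is the cyclic distance between $t$ and $t'$. Summing over $t$ and $t'$, we obtain $\E[Y_k]\lesssim\sqrt m$. Since $D(I_k)$ and $Y_k$ are at most $m$, Proposition~\ref{dom} and Lemma~\ref{trees}(ii) yield
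\[
\E[D(I_k)\,Y_k]\lesssim\sqrt{m\log m}\;\E[Y_k]+m^2\cdot m^{-2}\lesssim m\sqrt{\log m}.
\]
The total correction in \eqref{low} therefore has mean $\mathrm O(T\sqrt{\log T})$.

By \eqref{sums}, \eqref{up} and \eqref{low}, both $\Fill(\gamma_T)/(T\log T)$ and $\Area(\gamma_T)/(T\log T)$ lie between two random variables which converge to $\kappa$ in $L^1$. This completes the proof.
\end{proof}

\end{document}
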